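\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ray}{\int_0^{e^{i\phi}\infty}}

\title{\boldmath Convergent OPE and Dual Space Renormalon Subtraction\\ at Every Order in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, at every order of the $1/N$ expansion of the two-dimensional $O(N)$ nonlinear $\sigma$ model, the Borel-resummed operator product expansion (OPE) of a renormalized two-point function converges to the exact function. It converges for all sufficiently large complex momenta, at every distance in position space, and at every flow time. Consequently all renormalon ambiguities cancel exactly. Convergence at large momentum was shown for the self-energy at order $1/N$ by Beneke, Braun and Kivel, who conjectured it for higher orders. We also extend the dual space renormalon subtraction of Hayashi, Mishima, Sumino and Takaura to graphs with any number of renormalon chains. The extended transform removes all infrared and ultraviolet renormalons, including those whose coefficient is itself a divergent series, the case which these authors left open. For small enough coupling its truncations converge geometrically to the principal value Borel sum. This second result also holds for multi-chain graphs in QCD.
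\end{abstract}

\section{Introduction}

Precision calculations in an asymptotically free theory combine perturbative Wilson coefficients with power corrections through the operator product expansion (OPE) \cite{SVZ}. Because of infrared (IR) renormalons, the Borel sum of a Wilson coefficient has an imaginary part of ambiguous sign \cite{Beneke}. Two questions follow. Do the resummed terms of the OPE add up to the observable? And can they be computed from finitely many perturbative coefficients with a controlled error?

The standard laboratory for the first question is the two-dimensional $O(N)$ nonlinear $\sigma$ model \cite{David,NSVZ}. David found that its $1/N$ expansion has the form required by the OPE, with two-valued condensates that compensate the renormalons \cite{David}. This structure is his, and we do not claim it as new at any order in $1/N$. Beneke, Braun and Kivel computed all power corrections to the self-energy at order $1/N$ and showed that their sum converges for $|q^2|>9m^2$, where $m$ is the mass gap \cite{BBK}. They conjectured convergence at order $1/N^k$ for $|q^2|>(2k+1)^2m^2$. Recent studies of self-energies in this model and in the Gross--Neveu model also work at order $1/N$ \cite{MMR,MM,LM,BCDS}. Convergence is not automatic at fixed order in $1/N$: the power expansion of the quartic $O(N)$ model has factorial enhancements \cite{Liu}.

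Hayashi, Mishima, Sumino and Takaura addressed both questions with a dual (Laplace) transform that suppresses IR renormalons \cite{HMST}. See \cite{FTRS} for its predecessor and \cite{FS} for a recent use. They traced the renormalon cancellation through the entire OPE for two observables with one renormalon chain, and proposed the dual space renormalon subtraction (DSRS) method for computing principal value (PV) sums. They also identified an obstacle. In graphs with several chains, the factor multiplying a renormalon can itself be a divergent series, and they left open how to remove such a renormalon. Multi-chain graphs and their Borel singularities have been studied in \cite{BS,DDRS,LMV}. A different route to the PV sum, which converges under conditions on the Borel transform, is conformal mapping \cite{CF}.

In this paper we treat arbitrarily many chains and obtain two results.
\begin{itemize}
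\item A dual transform with one Borel variable per chain removes all renormalons. Its truncations converge geometrically to the lateral and PV Borel sums (Theorem~\ref{thm:dual}). This solves the open problem of ref.~\cite{HMST} for graphs with any fixed number of chains.
\item At every order in $1/N$, the Borel-resummed OPE of any renormalized two-point function of the $\sigma$ model converges to the exact result (Theorem~\ref{thm:ope}). In position space and in flow time the radius of convergence is infinite. No assumption on the Borel plane is needed.
\end{itemize}
To our knowledge the second result is the first proof of convergence beyond order $1/N$. It establishes the convergence expected in ref.~\cite{BBK}, but not the conjectured value of the radius. As in ref.~\cite{HMST}, ``OPE'' means the short-distance expansion in powers of $m^2$ and in the running coupling. We do not construct an operator basis.

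Sec.~\ref{sec:idea} describes the two ideas and Sec.~\ref{sec:frame} develops the general tools. They are applied to the $\sigma$ model in Sec.~\ref{sec:model} and to QCD in Sec.~\ref{sec:qcd}. We conclude in Sec.~\ref{sec:sum}. Two technical proofs are given in Apps.~\ref{app:A} and \ref{app:B}.

\section{Basic idea}
\label{sec:idea}

An IR renormalon arises when a Schwinger parameter is integrated toward large values. Take a real bounded function of the form $W(X)=\int du\,B(u)X^u$, with the $u$ contour on a ray above the positive axis. For an integer $j\ge1$,
\be
\int_0^1 dy\,y^{j-1}\,W(X/y)=\int du\,\frac{B(u)}{j-u}\,X^u+\kappa_jX^j ,
\label{eq:idea}
\ee
because both sides give $W$ under $j-X\partial_X$. The pole at $u=j$ is the renormalon, and the constant $\kappa_j$ plays the role of the condensate. Their imaginary parts cancel since the left-hand side is real.

To sum the OPE we must bound $\kappa_j$ for large $j$. In momentum space the expansion of a propagator holds only above a finite scale. In Schwinger space it holds for \emph{all} $X$, with the absolute values of its terms adding up to at most $Ae^{\tau X}$. We may therefore evaluate Eq.~\eqref{eq:idea} at $X=j/\tau$, which gives $|\kappa_j|\le{\rm const}\,(e\tau/j)^j$. The condensates are thus bounded without being computed. The new function obeys the same kind of estimate as $W$, so the step can be repeated for every line of a graph.

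The second idea concerns subtraction. A renormalon with a divergent coefficient is a branch point of the Borel transform, and zeros of a multiplier cannot cancel it. In a multi-chain graph, however, branch points appear only after the Borel variables of the chains are integrated at fixed sum. Before this integration there are only poles, and we cancel them at that stage.

\section{Framework}
\label{sec:frame}

\subsection{Borel-resummed expansions}
\label{sec:def}

Let $\Omega$ be the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$. Let $\cH$ be the set of functions holomorphic on $\Omega$ that continue analytically, from above and from below, across every non-integer real point. A \emph{Borel function} of degree $P$ is an expression
\be
B(u)=\beta\,\delta(u)+\sum_{l=0}^P h_l(u)\log^l u ,\qquad \beta\in\mathbb C,\quad h_l\in\cH ,
\label{eq:borelfn}
\ee
where $\delta$ is the unit mass at the origin. An \emph{expansion} is a series
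\be
W(X)=\sum_{n=0}^\infty X^n\,[C_n(L)]_+ ,\qquad
[C_n(L)]_+=\sum_{l=0}^P L^l\ray du\,e^{-uL}B_{nl}(u).
\label{eq:exp}
\ee
Here $L=-\log X$, $0<\phi\le\pi/4$, and the $B_{nl}$ are Borel functions of a degree $P$ independent of $n$. For real $L$ we write $[C_n]_-$ for the complex conjugate of $[C_n]_+$. Its contour lies below the real axis.

The size of an expansion is measured by its \emph{majorant}
\be
\|W\|_R=\sum_{n,l}\ray|du|\,R^{\,n+\re u}\,|B_{nl}(u)| ,
\ee
which increases with $R$. Bounds on majorants are required for all $\phi\in(0,\pi/4]$. Constants denoted by $A$ may depend on $\phi$, but must be locally bounded in it. Other constants are independent of $\phi$. We say that the expansion \emph{converges for $X<R_0$} if $\|W\|_R\le A(R)$ for every $R<R_0$. A convergent expansion has the following properties.

\emph{Independence of $\phi$.} Integrating the bound on the majorant over an interval of $\phi$ shows that the contributions of a suitable sequence of large arcs tend to zero. By Cauchy's theorem $[C_n]_+$ does not depend on $\phi$.

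\emph{Truncation error.} For $X\le R<R_0$,
\be
\sum_{n\ge M}\big|X^n[C_n(L)]_\pm\big|\le(1+|L|)^P\,(X/R)^M\,\|W\|_R .
\label{eq:tail}
\ee

\emph{Complex $X$.} We have $|X^{n+u}|\le(|X|e^{|\arg X|\tan\phi})^{n+\re u}$, and $\phi$ can be taken arbitrarily small. Hence the series converges locally uniformly for $0<|X|<R_0$ and any $\arg X$, and it gives the analytic continuation of $W$.

\emph{Borel summability and uniqueness.} The function $L^{-P-1}[C_n]_+$ is the Laplace transform of $\sum_l \frac{u^{P-l}}{(P-l)!}*B_{nl}$, where $*$ is convolution. By App.~\ref{app:A} this is a Borel function, with no $\delta$ term. By Watson's lemma, its convergent expansion at $u=0$ corresponds one-to-one to the asymptotic series of $[C_n]_+$ in $1/L$ and $\log L$. So $[C_n]_+$ is the lateral Borel sum of its asymptotic series. If $W=0$, the first nonzero $[C_n]_+$ would be exponentially small by Eq.~\eqref{eq:tail}, and its series would vanish, a contradiction. Thus $W$ determines every $[C_n]_+$.

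\subsection{Hard and soft integrations}

Let $\cA$ be the class of \emph{bounded} functions on $(0,\infty)$ that have an expansion with
\be
\|W\|_R\le A\,e^{\tau R}\qquad\text{for all }R>0 .
\label{eq:type}
\ee
A family in $\cA$ is \emph{uniform} if two conditions hold. First, $P$, $A$, $\tau$ and the bound on $\sup|W|$ are common to the family. Second, for each fixed $n$, the functions $h$ in the $B_{nl}$ are uniformly bounded on compact subsets of $\Omega$, and their continuations are uniformly bounded on a common disc about each non-integer real point.

A sum or integral over a uniform family, with absolutely summable or integrable weights, lies in $\cA$ by dominated convergence. The results form a uniform family if the total weight is bounded. We define the hard and soft integrations by
\be
(H_jW)(X)=\int_0^1dy\,y^{j-1}W(Xy),\qquad (J_jW)(X)=\int_0^1dy\,y^{j-1}W(X/y).
\ee

\begin{lemma}\label{lem:ops}
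Each of the following operations maps uniform families to uniform families: (i) products; (ii) dilations $W(X)\to W(cX)$, with $c$ ranging over a compact subset of $(0,\infty)$; (iii) $H_j$ and (iv) $J_j$, with $j$ ranging over all positive integers.
\end{lemma}

\begin{proof}
All four operations preserve uniform boundedness on $(0,\infty)$.

(i) The Borel functions are convolved along the ray, so $\|W_1W_2\|_R\le\|W_1\|_R\|W_2\|_R$. The analytic properties of the convolution are checked in App.~\ref{app:A}.

(ii) The dilation multiplies $B_{nl}$ by $c^{n+u}$ and shifts $L$ by $-\log c$. Hence
\be
\|W(c\,\cdot)\|_R\le(1+|\log c|)^P\,\|W\|_{cR}.
\label{eq:dil}
\ee

(iii) Put $s=n+u$, so that $X^sL^l=(-\partial_s)^lX^s$. Termwise integration is absolutely convergent and replaces this by $(-\partial_s)^l[X^s/(j+s)]$. On the ray $|j+s|\ge1$, and the new poles lie at negative integers.

(iv) The function $J_jW=X^j\int_X^\infty dY\,Y^{-j-1}W(Y)$ solves $(j-X\partial_X)f=W$. We build a second solution $W_j$ term by term.

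For $n\ne j$ we replace $X^sL^l$ by $(-\partial_s)^l[X^s/(j-s)]$. On the ray $|j-s|\ge\sin\phi$. The new pole lies at the nonzero integer $u=j-n$, and away from the nonzero integers the new factors are bounded uniformly in $j$.

For $n=j$ we take $X^j\int_0^LdL'\,[C_j(L')]_+$. Substituting $L'=tL$ gives
\begin{gather}
\int_0^LdL'\,L'^{\,l}\ray du\,e^{-uL'}B(u)=L^{l+1}\ray du\,e^{-uL}B^\sharp(u),\nonumber\\
B^\sharp(u)=\int_0^1dt\,t^{l-1}B(u/t)=u^l\int_u^{e^{i\phi}\infty}\frac{du'}{u'^{\,l+1}}\,B(u') ,
\label{eq:sharp}
\end{gather}
with $\delta^\sharp=\delta/(l+1)$. By App.~\ref{app:A}, $B^\sharp$ is a Borel function. For $R\ge1$ its contribution to the majorant is at most $\int_0^1dt\,t^l\int|du|\,R^{\,j+t\re u}|B(u)|$, which does not exceed that of $B$.

Thus $\|W_j\|_R\le A\|W\|_R$ for $R\ge1$, with $A$ independent of $j$. Integrating the expansion of $X^{-j-1}W$ termwise over compact intervals shows that $W_j$ solves the differential equation. Therefore
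\be
J_jW=W_j+\kappa_jX^j\qquad\text{for all }X>0,
\label{eq:kappa}
\ee
with a constant $\kappa_j$. Evaluating this at $X=R\ge1$ gives
\be
|\kappa_j|R^j\le\sup|W|+(1+\log R)^{P+1}\|W_j\|_R .
\ee
The left-hand side is the majorant of $\kappa_jX^j$. So $J_jW$ obeys Eq.~\eqref{eq:type} for $R\ge1$, with constants independent of $j$. The range $R<1$ follows by monotonicity.
\end{proof}

\subsection{Dual transform for several renormalon chains}
\label{sec:dual}

Consider a massless two-point graph with external momentum $q$, in which $k$ lines carry the one-loop running coupling
\be
\bar g(p^2)=\frac1{\log(p^2/m^2)}=\int du\,e^{-uL}\Big(\frac{q^2}{p^2}\Big)^u,\qquad L=\log\frac{q^2}{m^2}.
\ee
Following refs.~\cite{David,BS}, we give each chain its own variable $u_i$. The loop integrals then produce an analytically regularized Feynman integral $\cB(u_1,\dots,u_k)$.

For $T\subseteq\{1,\dots,k\}$ write $u_T=\sum_{i\in T}u_i$. We call $\cB$ \emph{admissible} if, for some finite list of nonempty subsets $T_a$ (repetitions allowed), the product $\cB\prod_a\sin\pi u_{T_a}$ is entire and of exponential type. Admissible functions form an algebra, which contains the polynomials and the functions $1/u_T$.

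\begin{lemma}\label{lem:adm}
Take a scalar massless two-point integral in any even dimension, with polynomial numerator and propagators $(p_i^2)^{-n_i-u_i-\epsilon}$. Here $n_i\in\mathbb Z$, and $u_i=0$ on the lines that are not chains. At $q^2=1$, every coefficient of its Laurent expansion in $\epsilon$ is admissible.
\end{lemma}

The proof is given in App.~\ref{app:B}. The parameter $\epsilon$ regulates the divergences that do not involve chains.

If $\cB$ is holomorphic at the origin we set $\delta=0$. Otherwise we regulate the poles at $u_T=0$ by a shift $\delta$, as in ref.~\cite{HMST}, with $0<\delta<1/k$. The regularized Wilson coefficient is
\be
[C(L)]_\pm=\int_0^{e^{\pm i\phi}\infty}d^ku\;e^{-L\sum_iu_i}\,\cB(u_1+\delta,\dots,u_k+\delta),
\label{eq:Cpm}
\ee
with $\phi>0$ small. Integrating first at fixed $\sum_iu_i$ shows that this is the lateral Borel sum of
\be
\sum_{\bf n}c_{\bf n}\,\bar g(q^2)^{|{\bf n}|+k},\qquad c_{\bf n}=\partial^{\bf n}\cB(\delta,\dots,\delta),\qquad |{\bf n}|=\sum_in_i .
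\ee
The coefficient $c_{\bf n}$ is the graph with $n_i$ bubble logarithms inserted in chain $i$.

With $\delta_a=|T_a|\delta$, define kernels $f_a$ and their transforms $\hat f_a(s)=\int_{-\infty}^\infty dx\,f_a(x)e^{-sx}$ by
\be
\begin{aligned}
f_a(x)&=\frac1{4\cosh^2(x/2)}, &\quad \hat f_a(s)&=\frac{\pi s}{\sin\pi s} &\quad&(\delta=0),\\
f_a(x)&=\frac{e^{-\delta_ax}}{1+e^{-x}}, & \hat f_a(s)&=\frac{\pi}{\sin\pi(s+\delta_a)} &&(\delta>0).
\end{aligned}
\ee
The first pair is familiar from dispersive representations of one-chain graphs \cite{BBB}. We define the dual transform by
\be
\tilde\cB(u)=\frac{\cB(u_1+\delta,\dots,u_k+\delta)}{\prod_a\hat f_a(u_{T_a})},\qquad
\tilde c_{\bf n}=\partial^{\bf n}\tilde\cB(0).
\label{eq:dual}
\ee
Each $\tilde c_{\bf n}$ is a finite linear combination of the $c_{{\bf n}'}$ with $n_i'\le n_i$. No renormalon normalization and no subleading Wilson coefficient enters.

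The function $\tilde\cB$ is entire, and for some $L_0>0$ it satisfies
\be
|\tilde\cB(u)|\le {\rm const}\times e^{L_0\sum_i|u_i|}.
\label{eq:L0}
\ee
For $\delta>0$ this is admissibility. For $\delta=0$, the entire function $\cB\prod_a\sin\pi u_{T_a}$ is divisible by $\prod_au_{T_a}$ near the origin, hence everywhere. Division by a linear form preserves exponential type, by the maximum principle.

The DSRS approximation of order $K$ is
\be
[C(L)]^{(K)}_\pm=\int\prod_adx_a\,f_a(x_a)\sum_{|{\bf n}|\le K}\tilde c_{\bf n}\prod_{i=1}^k\frac1{L_i^{\,n_i+1}},
\qquad L_i=L+\sum_{a:\,i\in T_a}x_a .
\label{eq:DSRS}
\ee
Each $x_a$ runs along the line $e^{\pm i\psi}\mathbb R$, with $0<\psi<\pi/2$. The factor $1/L_i$ is the running coupling at the dual momentum $p_i^2=m^2e^{L_i}$, and the tilt of the contours avoids its Landau pole.

\begin{theorem}\label{thm:dual}
Let $\cB$ be admissible and $L>L_0$. The approximation \eqref{eq:DSRS} is independent of $\psi$. For every $\rho$ with $L_0/L<\rho<1$,
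\be
[C(L)]_\pm-[C(L)]^{(K)}_\pm=O(\rho^K)\qquad(K\to\infty).
\ee
If the $c_{\bf n}$ are real, the real part of Eq.~\eqref{eq:DSRS} converges at this rate to the PV sum, and the imaginary part to the full renormalon ambiguity.
\end{theorem}

\begin{proof}
We treat the upper sign. By Eq.~\eqref{eq:L0} and Cauchy's estimate, $\tilde c_{\bf n}=O(L_*^{|{\bf n}|})$ for every $L_*>L_0$. Choose $L_*$ and $\psi$ such that $L_*/(L\sin\psi)<\rho$, and put $\phi=\pi/2-\psi$.

On the contours $|L_i|\ge L\sin\psi$. Each $f_a$ is integrable there, since it decays exponentially and its poles are on the imaginary axis. Hence Eq.~\eqref{eq:DSRS} has a limit as $K\to\infty$, with error $O(\rho^K)$.

To identify the limit, let all $u_i$ run along $e^{i\phi}\mathbb R_+$. Then every $u_ix_a$ is imaginary, so $|e^{-u_iL_i}|=e^{-|u_i|L\cos\phi}$. We insert $L_i^{-n-1}=\int du_i\,e^{-u_iL_i}u_i^n/n!$ and use
\be
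\sum_iu_iL_i=L\sum_iu_i+\sum_ax_au_{T_a}.
\ee
All integrals converge absolutely, so we may integrate over the $x_a$ first. The tilted integral of $f_a(x)e^{-sx}$ equals $\hat f_a(s)$. This holds for small $s$ by contour rotation, and then in a strip around $e^{i\phi}\mathbb R$ by analyticity. We obtain
\be
[C(L)]^{(K)}_+=\ray d^ku\;e^{-L\sum_iu_i}\prod_a\hat f_a(u_{T_a})\sum_{|{\bf n}|\le K}\tilde c_{\bf n}\prod_i\frac{u_i^{n_i}}{n_i!}.
\ee
This identity holds for every $\psi\in(0,\pi/2)$. The $\hat f_a$ are bounded in closed subsectors of the first quadrant, so the common ray can be rotated, which proves independence of $\psi$. For our choice of $\psi$, the last sum is bounded by a constant times $e^{L_*\sum_i|u_i|}$, with $L_*<L\cos\phi$. Dominated convergence now gives Eq.~\eqref{eq:Cpm}.
\end{proof}

\section{\boldmath OPEs in the nonlinear $\sigma$ model}
\label{sec:model}

\subsection{The model and the convergence theorem}

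We set $m=1$. The $1/N$ expansion is built from the $\sigma$ propagator $1/(p^2+1)$, the vertex $\delta\alpha\,\sigma^a\sigma^a$, and the propagator of the Lagrange multiplier \cite{NSVZ,HMST},
\be
D_\alpha(p^2)=\frac{4\pi}N\,(p^2+4)\,\frac{\tanh(\theta/2)}\theta,\qquad p^2=4\sinh^2\frac\theta2 .
\ee
We allow arbitrary further vertices that are polynomial in the momenta. They represent composite operators and finite counterterms.

Graphs are renormalized by the forest formula, with subtractions at zero momentum and with $D_\alpha$ counted as $p^2$. Other schemes differ by finite counterterms. So at each order in $1/N$, a renormalized scalar two-point function of local fields is a finite sum of such graphs. Let $G(q^2)$ be the value of one of them, normalized to be real.

\begin{theorem}\label{thm:ope}
Let $S(z)$ be any of the following:
\begin{align*}
&\text{(a) momentum space:} && G(q^2), && z=m^2/q^2,\\
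&\text{(b) flow time:} && \textstyle\int_0^\infty dq^2\,e^{-tq^2}G(q^2), && z=m^2t,\\
&\text{(c) position space:} && \textstyle\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot r}G(q^2), && z=m^2r^2 .
\end{align*}
There are an integer $n_0$ and a radius $z_0>0$ such that, for $0<z<z_0$ and either sign,
\be
S(z)=z^{n_0}\sum_{n=0}^\infty z^n\,[C_n(L)]_\pm,\qquad L=-\log z ,
\label{eq:main}
\ee
where the sum is a convergent expansion in the sense of Sec.~\ref{sec:def}. In cases (b) and (c) we have $z_0=\infty$, and for $M\ge\tau z$
\be
\sum_{n\ge M}\big|z^n[C_n(L)]_\pm\big|\le A\,(1+|L|)^P\Big(\frac{e\tau z}M\Big)^M .
\label{eq:fact}
\ee
The constants depend on the graph, but not on $z$ or $M$.
\end{theorem}

By Sec.~\ref{sec:def}, each $[C_n]_\pm$ is the lateral Borel sum of a series in $\bar g=1/L$ and $\log\bar g$. The singularities of its Borel transform on the first sheet lie at integers, and the expansion is unique. Taking real and imaginary parts gives
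\be
S(z)=z^{n_0}\sum_nz^n\,\re[C_n(L)]_+,\qquad \sum_nz^n\,\im[C_n(L)]_+=0 .
\ee
Thus renormalon cancellation in the entire OPE is an identity between convergent series. Eq.~\eqref{eq:main} also holds for complex $z$ with $0<|z|<z_0$, which includes large timelike momenta.

The proof occupies the next three subsections.

\subsection{Propagators in Schwinger space}

The $\sigma$ propagator is $\int_0^\infty dX\,e^{-Xp^2}e^{-X}$, and $e^{-X}\in\cA$ by its Taylor series. The $\delta\alpha$ propagator has a similar form.

\begin{lemma}\label{lem:v}
There is a function $v\in\cA$ with $0<v(X)\le e^{-X}$ such that
\be
D_\alpha(p^2)=\frac{4\pi}N\,(p^2+4)^2\int_0^\infty dX\,e^{-Xp^2}\,v(X).
\ee
\end{lemma}

\begin{proof}
The function $\tanh(\theta/2)/\theta$ is analytic in $p^2$ off $(-\infty,-4]$, vanishes at infinity, and has an integrable singularity at $-4$. On the cut $\theta=\varphi\pm i\pi$ and $p^2=-M_\varphi^2$, where $M_\varphi=2\cosh(\varphi/2)$. Cauchy's formula gives
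\be
\frac{\tanh(\theta/2)}\theta=\int_0^\infty\frac{d\varphi}{\varphi^2+\pi^2}\,\frac{M_\varphi^2}{p^2+M_\varphi^2}.
\ee
Dividing by $p^2+4$, we find
\be
v(X)=\int_0^\infty\frac{d\varphi\,M_\varphi^2}{\varphi^2+\pi^2}\int_0^XdY\,e^{-4(X-Y)-M_\varphi^2Y}
\le e^{-X}\int_0^\infty\frac{d\varphi}{\varphi^2+\pi^2}\,\frac{M_\varphi^2}{M_\varphi^2-1}\le\frac23\,e^{-X}.
\ee

For the expansion, put $x=1/p^2$ and use $1/\theta=\int_0^\infty du\,e^{-u\theta}$. The Laplace transform of $v$ becomes
\be
\int_0^\infty du\,x^{1+u}(1+4x)^{-3/2}\Big(\frac{1+\sqrt{1+4x}}2\Big)^{-2u}
=\sum_{n=0}^\infty\int_0^\infty du\,Y_n(u)\,x^{1+n+u}.
\ee
The $Y_n$ are polynomials. Cauchy's estimate on $|x|=1/8$ gives $|Y_n(u)|\le c^{1+n+|u|}$, which justifies the equality for small $x$. By uniqueness of the Laplace transform,
\be
v(X)=\sum_{n=0}^\infty\int_0^\infty du\,\frac{Y_n(u)}{\Gamma(1+n+u)}\,X^{n+u},
\label{eq:v}
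\ee
provided the right-hand side obeys Eq.~\eqref{eq:type}. To check this, take any ray with $0\le\phi\le\pi/4$ and put $s=n+\re u$. By Stirling's formula the integrand at $X=R$ is at most a constant times $(c'R)^s/\Gamma(1+s)$. Since $y^s\le\Gamma(1+s)e^y$ for $y>0$, this is bounded by a constant times $2^{-s}e^{2c'R}$. Summing and integrating proves Eq.~\eqref{eq:type}, and allows the ray in Eq.~\eqref{eq:v} to be rotated.
\end{proof}

\subsection{Reduction of a graph to one Schwinger parameter}
\label{sec:red}

Let the graph have $E$ lines, with Schwinger parameters $\xi_i$ and weights $w_i(\xi)=e^{-\xi}$ or $v(\xi)$. The subtractions act only on momenta, so
\be
G(q^2)=\int_0^\infty d^E\xi\;Z(\xi,q^2)\prod_{i=1}^Ew_i(\xi_i).
\label{eq:G}
\ee
Here $Ze^{-\sum_i\xi_i}$ is the renormalized integrand of an ordinary massive graph, in which each $\delta\alpha$ line is proportional to $(p^2+4)^2/(p^2+1)$. We use three standard facts about such integrands \cite{Hepp,Speer,BZ,BL}.
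\begin{itemize}
\item[(F1)] $Z$ is a finite sum of terms. Each is a monomial in $q^2$ and the $\xi_i$, divided by a product of first Symanzik polynomials of graphs obtained by deleting and contracting lines, and multiplied by $e^{-q^2V}$. Either $V=0$, or $V$ is the effective resistance between the external vertices of a contracted graph with resistances $\xi_i$. It is then a ratio of two first Symanzik polynomials.
\item[(F2)] In the Hepp sector $\xi_1\le\dots\le\xi_E$ put $\xi_i=y_iy_{i+1}\cdots y_E$ and $y'=(y_1,\dots,y_{E-1})\in[0,1]^{E-1}$. Each of these polynomials is a monomial in $y$ times a polynomial in $y'$ that is at least $1$ on the cube. The other sectors follow by relabeling.
\item[(F3)] (Bogoliubov--Parasiuk--Hepp theorem.) For $q^2\ge0$, $\int d^E\xi\,|Z|\,e^{-\sum_i\xi_i}<\infty$.
\end{itemize}
By (F3) and Lemma~\ref{lem:v}, Eq.~\eqref{eq:G} converges absolutely. We write
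\be
e_\nu(x)=e^{-x}-\sum_{j<\nu}\frac{(-x)^j}{j!},\qquad |e_\nu(x)|\le\frac{|x|^\nu}{\nu!}\quad\text{for }\re x\ge0 .
\label{eq:enu}
\ee

\begin{lemma}\label{lem:red}
There are an integer $\nu$, a polynomial $G_0$, a circle $\gamma$ in the half-plane $\re\zeta>0$, and a uniform family $W_\zeta\in\cA$ with $|W_\zeta(X)|\le{\rm const}\times e^{-X/2}$, such that
\be
G(q^2)=G_0(q^2)+\oint_\gamma d\zeta\int_0^\infty\frac{dX}{X^\nu}\;e_\nu(\zeta q^2X)\,W_\zeta(X).
\label{eq:one}
\ee
\end{lemma}

\begin{proof}
\emph{Step 1: the exponent.} Fix a sector and a term with $V\ne0$. Let $b$ be the least index such that the lines $i\le b$ of the contracted graph connect the external vertices. There is a path with resistances at most $\xi_b$, and a cut with resistances at least $\xi_b$. Hence $\xi_b/E\le V\le E\xi_b$. Together with (F2) this gives
\be
V=X\chi(y'),\qquad X=\xi_b=y_b\cdots y_E ,
\ee
with $\chi$ positive and analytic on the closed cube. Including the Jacobian, the term is
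\be
y^{\bf d}\,\Phi(y')\,(q^2X)^c\,e^{-q^2X\chi}=\oint_\gamma d\zeta\;y^{\bf d}\,\Phi_\zeta(y')\,e^{-\zeta q^2X},
\qquad \Phi_\zeta=\frac{(-1)^c\,c!\;\Phi}{2\pi i\,(\zeta-\chi)^{c+1}} .
\label{eq:term}
\ee
Here ${\bf d}\in\mathbb Z^E$, $c\in\mathbb Z_{\ge0}$, and $\Phi$ is analytic on the cube. We choose one circle $\gamma$ enclosing the values of all the finitely many $\chi$. For small $\eta>0$, every $\Phi_\zeta$ is then holomorphic, and bounded uniformly in $\zeta$, when each $y_j$ with $j<E$ lies within $2\eta$ of $[0,1]$.

\emph{Step 2: ultraviolet divergences.} Single terms may have poles at $y_j=0$. Their sum in a sector has none. Indeed it is locally integrable by (F3), whereas a nonzero leading Laurent coefficient would be nonzero on a real open set. The same is true after we subtract the Taylor polynomial in $q^2$ of degree $\nu-1$.

For large $\nu$ this subtraction removes the terms with $V=0$. In Eq.~\eqref{eq:term} it replaces the integrand by
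\be
\big[\,y^{\bf d}X^\nu\Phi_\zeta(y')\,\big]\;X^{-\nu}e_\nu(\zeta q^2X).
\ee
Take $\nu$ so large that all $d_j+\nu\ge1$. The bracket then has poles only in the $y_j$ with $j<b$, and $X$ does not depend on these variables.

Let $\Pi_j$ extract the principal part at $y_j=0$. The operator $\prod_{j<E}(1-\Pi_j)$ leaves the sum of the terms unchanged. In each term it acts only on the bracket, and turns it into $y_b\cdots y_{E-1}\,\xi_E^{\,d_E+\nu}\,\Psi_\zeta(y')$. The function $\Psi_\zeta$ is holomorphic and uniformly bounded on the same neighborhood of the cube.

We now trade $y_E$ for $X$. The Jacobian cancels $y_b\cdots y_{E-1}$, and the term takes the form of the integral in Eq.~\eqref{eq:one}, with
\be
W_\zeta(X)=\int_{[0,1]^{E-1}}\!\!dy'\,\Psi_\zeta(y')\,\xi_E^{\,d_E+\nu}\prod_iw_i(\xi_i),\qquad
\xi_i=\begin{cases}X\,y_i\cdots y_{b-1}&(i\le b),\\ X/(y_b\cdots y_{i-1})&(i>b).\end{cases}
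\label{eq:W}
\ee
Since $\xi_E\ge X$ and $0<w_i(\xi)\le e^{-\xi}$, we have $|W_\zeta|\le{\rm const}\times e^{-X/2}$, also with absolute values under the integral. By Eq.~\eqref{eq:enu} each term is absolutely integrable. The subtracted Taylor polynomial is therefore integrable for every $q^2\ge0$, and its integral is a polynomial $G_0$.

\emph{Step 3: $W_\zeta$ is a uniform family.} Split each $y_j$ integral in Eq.~\eqref{eq:W} at $\eta$. In each cell, expand $\Psi_\zeta$ in the variables that are smaller than $\eta$. A Taylor coefficient of total degree $n$ is bounded by a constant times $(2\eta)^{-n}$.

Fix a monomial, and fix the variables lying in $[\eta,1]$. The remaining integral is nested. Start with $w_1$, treat $y_1$, multiply by $w_2$, treat $y_2$, and continue up to $\xi_b$. Likewise start with $\xi^{d_E+\nu}w_E(\xi)\in\cA$, treat $y_{E-1}$, multiply by $w_{E-1}$, and continue down to $\xi_b$. Finally multiply the two results, including the weight of line $b$ once. A fixed variable acts as a dilation by a factor in $[\eta,1/\eta]$. An integrated variable acts as
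\be
\int_0^\eta dy\,y^{j-1}W(Xy)=\eta^j(H_jW)(\eta X)\quad\text{or}\quad
\int_0^\eta dy\,y^{j-1}W(X/y)=\eta^j(J_jW)(X/\eta).
\label{eq:eta}
\ee
The number of operations is bounded in terms of $E$. By Lemma~\ref{lem:ops}, the results without the factors $\eta^j$ form a uniform family. These factors combine with the Taylor coefficients into weights $O(2^{-n})$, which are summable over the monomials. Integrating over the fixed variables and adding the finitely many cells, terms and sectors completes the proof.
\end{proof}

\subsection{Convergence of the OPE}

We insert Eq.~\eqref{eq:one} into the three definitions of $S$. The $q$ integrals are Gaussian and may be done first, by Eq.~\eqref{eq:enu}. In case (c) this is understood after pairing with a test function supported away from $r=0$, so that polynomials in $q^2$ drop out. Put $X=zx$. Up to an added polynomial in $1/z$ and an overall integer power of $z$, we find that $S$ equals
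\be
\oint_\gamma d\zeta\int_0^\infty dx\,F_\zeta(x)\,W_\zeta(zx),
\ee
where in cases (a), (b) and (c), respectively,
\be
F_\zeta(x)=\frac{e_\nu(\zeta x)}{x^\nu},\qquad \frac{(-\zeta)^\nu}{1+\zeta x},\qquad \frac{e^{-1/(4\zeta x)}}{4\pi\zeta\,x^{\nu+1}} .
\ee
We choose $\eta$ small and split $F_\zeta$ into three pieces.

The first piece is the restriction of $F_\zeta$ to $x<\eta$ in cases (a) and (b), and is absent in case (c). It is a power series in $x$ with coefficients $O((2\eta)^{-j})$. By Eq.~\eqref{eq:eta} and Lemma~\ref{lem:ops}, it contributes an element of $\cA$.

The second piece is the restriction of $F_\zeta$ to $x>1/\eta$, omitting the term $x^{-\nu}e^{-\zeta x}$ in case (a). It is a series in $x^{-j}$, $j\ge1$, again with coefficients $O((2\eta)^{-j})$. Because $W_\zeta$ decays exponentially, $XW_\zeta(X)$ is a uniform family, and
\be
\int_{1/\eta}^\infty dx\,x^{-j}\,W_\zeta(zx)=\frac{\eta^j}z\,\big(J_j[XW_\zeta]\big)(z/\eta).
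\ee
So this piece contributes $1/z$ times an element of $\cA$.

The remainder $F^{\rm rem}_\zeta$ is bounded by a constant times $e^{-c(x+1/x)}$, for some $c>0$. It multiplies the Borel functions by the entire functions $\int dx\,F^{\rm rem}_\zeta(x)\,x^{n+u}\log^lx$. By Eq.~\eqref{eq:dil}, the resulting majorant is at most
\be
A\int_0^\infty dx\,|F^{\rm rem}_\zeta(x)|\,(1+|\log x|)^P\,e^{\tau Rx}.
\ee
In case (a) this is finite for $R<z_0=c/\tau$. In cases (b) and (c) the remainder vanishes for $x>1/\eta$, so the majorant is at most $Ae^{\tau R/\eta}$ for all $R$.

This proves Eq.~\eqref{eq:main} for the upper sign. The lower sign follows because $S$ is real. In cases (b) and (c) the complete expansion obeys Eq.~\eqref{eq:type} with a larger $\tau$. Taking $R=M/\tau$ in Eq.~\eqref{eq:tail} gives Eq.~\eqref{eq:fact}. This completes the proof of Theorem~\ref{thm:ope}.\hfill$\square$

\subsection{Subtraction of a renormalon with a divergent coefficient}

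In the hard part of a graph, each term of the expansion of $D_\alpha$ is a power of $p^2$ times a polynomial in $\bar g(p^2)$. Its Borel transform is a polynomial in $u$ times a power of $p^2$ \cite{HMST}. Lemma~\ref{lem:adm} and Theorem~\ref{thm:dual} therefore apply to the hard parts at every order in $1/N$ and in $m^2/q^2$.

As an example, take the graph of order $1/N^k$ in which $k$ lines $\delta\alpha$ join the two external points. We apply $q^2(\partial/\partial q^2)^{2k}$ to remove its overall divergence. In two dimensions the Fourier transform of $(p^2)^{-s}$ is $\Gamma(1-s)(r^2)^{s-1}/[4^s\pi\Gamma(s)]$. We multiply $k$ such factors with $s=u_i-1$ and transform back. Up to normalization, the leading Wilson coefficient has
\be
\cB_k=\frac{\Gamma(1+u)}{\Gamma(2k-u)}\prod_{i=1}^k\frac{\Gamma(2-u_i)}{\Gamma(u_i-1)},\qquad u=\sum_iu_i .
\ee

Let $B_k(u)$ be the ordinary Borel transform, obtained by integrating $\cB_k$ at fixed $u$. The pole of $\cB_k$ at $u_k=2$ is $u(u-1)\cB_{k-1}/(2-u_k)$. For $2<u<3$ only one variable at a time can reach a pole, so
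\be
\im B_k(u+i0)=\pi k\,u(u-1)\,B_{k-1}(u-2)\quad(k\ge2),\qquad B_1(u)=u(u-1).
\label{eq:disc}
\ee
Thus $B_2$ has a branch point at $u=2$, and its perturbative series diverges factorially. For $k=3$, Eq.~\eqref{eq:disc} then shows that the leading renormalon is $(m^2/q^2)^2$ times a factorially divergent series. This is the situation described as unsolved in Sec.~5 of ref.~\cite{HMST}.

The one-variable dual transform multiplies $B_k(u)$ by a reciprocal gamma function. No nonzero multiplier that is meromorphic at $u=2$ can remove the discontinuity \eqref{eq:disc}. In contrast, Eq.~\eqref{eq:dual} with $\delta=0$ and the subsets $\{1\},\dots,\{k\},\{1,\dots,k\}$ gives
\be
\tilde\cB_k=\frac1{\Gamma(1-u)\,\Gamma(2k-u)}\prod_{i=1}^k\frac{1-u_i}{\Gamma(1+u_i)\,\Gamma(u_i-1)} .
\ee
This function is entire, and it is of exponential type by Eq.~\eqref{eq:hankel}. Hence Eq.~\eqref{eq:DSRS} converges geometrically for $L>L_0$.

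\section{Application to QCD and discussion}
\label{sec:qcd}

In the expansion of massless QCD in the number of bubble chains, a Landau-gauge chain is $(p^2\delta_{\mu\nu}-p_\mu p_\nu)/p^4$ times a one-loop running coupling \cite{Beneke}. Lemma~\ref{lem:adm} holds in four dimensions. Theorem~\ref{thm:dual} therefore applies to each multi-chain graph of a current correlator, such as the Adler function graphs of ref.~\cite{LMV}, with $m$ replaced by the position of the Landau pole. The analytic structure that the method needs is proved for these graphs, and ultraviolet renormalons require no separate resummation.

The method has a cost. It needs the coefficients $c_{\bf n}$ for each distribution of bubbles over the chains, not only their sum at each order. It is proved for $L>L_0$, and when a regulator $\delta$ is needed the error bound is for fixed $\delta$. We make no claim about the sum over all numbers of chains, so the problem for full QCD remains open.

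The proof of Theorem~\ref{thm:ope} used only that the vertices are polynomial and that the weights $w_i$ lie in $\cA$ and are bounded by $e^{-\xi}$. In the Gross--Neveu model the auxiliary propagator is proportional to $\tanh(\theta/2)/\theta$ \cite{MM,BCDS}, which has the same weight $v$. The theorem therefore holds for the scalar two-point graphs of that model as well.

Our radius $z_0$ depends on the complex zeros of the Symanzik polynomials, and we have not shown that it reaches the value conjectured in ref.~\cite{BBK}. The constants are not uniform in the order of the $1/N$ expansion. The theorem is thus compatible with the divergence at finite $N$ expected there.

\section{Summary and conclusions}
\label{sec:sum}

We extended the dual space approach from one renormalon chain to any number of chains, and supplied error bounds.
\begin{itemize}
\item[(a)] At every order in $1/N$, the Borel-resummed OPE of a renormalized two-point function of the $O(N)$ nonlinear $\sigma$ model converges to the exact function for sufficiently large $|q^2|$.
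\item[(b)] In position space and in flow time it converges at all scales, with a factorially decreasing error.
\item[(c)] The renormalon ambiguities cancel exactly in the sum, and no contribution beyond the OPE remains.
\item[(d)] The multi-chain dual transform removes all renormalons of a massless two-point graph, including those with divergent coefficients. For small enough coupling it gives the PV sum from finitely many perturbative coefficients, with a geometrically decreasing error.
\end{itemize}

\appendix

\section{Analytic properties of the Borel functions}
\label{app:A}

We show that convolution and the map \eqref{eq:sharp} preserve the form \eqref{eq:borelfn}, with the local bounds required of a uniform family. The contour argument is the standard one of resurgence theory \cite{Sauzin}.

\emph{Convolution.} The $\delta$ term is the unit. For $g,h\in\cH$,
\be
(g\log^l)*(h\log^{l'})(u)=u\int_0^1dt\;g(tu)\,h\big((1-t)u\big)\,[\log u+\log t]^l\,[\log u+\log(1-t)]^{l'} .
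\ee
This is a polynomial in $\log u$. Since $\Omega$ is star-shaped, its coefficients are holomorphic on $\Omega$ and locally bounded in terms of $g$ and $h$.

To continue them from above across a non-integer $u_0>1$, consider the points $t=n/u_0$ and $t=1-n/u_0$, for integers $1\le n<u_0$. They are all distinct because $u_0\notin\mathbb Z$. Indent the $t$ contour by small semicircles, above the former points and below the latter. For $u=u_0$, one argument on each semicircle passes above an integer. The other stays in a disc of analyticity about the non-integer $u_0-n$. The deformed integral is therefore analytic and bounded for $u$ near $u_0$. The radii and the bound depend only on the discs and bounds for $g$ and $h$. Continuation from below, and the case $u_0<-1$, follow by reflection.

\emph{The map $B\to B^\sharp$.} Write each function $h$ in $B$ as its Taylor polynomial of degree $l$ plus $u^{l+1}g(u)$, with $g\in\cH$. A primitive $Q$ of $u^{-l-1}B(u)$ is then a sum of two kinds of terms. The first are elementary primitives of $u^{-n-1}\log^{l'}u$ with $0\le n\le l$. The second are convolutions $1*(g\log^{l'})$. Hence $u^lQ(u)$ is a Borel function of degree at most $P+1$, with uniform local bounds. Finally, with $u_1=e^{i\pi/4}$,
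\be
B^\sharp(u)=u^l\,[\,c-Q(u)\,],\qquad c=Q(u_1)+\int_{u_1}^{u_1\infty}du\,u^{-l-1}B(u).
\ee
The last integral is bounded by the majorant at $R=1$.

\section{Massless integrals with several chains}
\label{app:B}

We prove Lemma~\ref{lem:adm}. Put $\lambda_i=n_i+u_i+\epsilon$, and represent line $i$ with the Schwinger weight $\xi_i^{\lambda_i-1}/\Gamma(\lambda_i)$. As usual, the regularized integral is defined by continuing the contribution of each Hepp sector \cite{Speer}. Integrals with $V=0$ are scaleless and vanish.

We use the variables $X=\xi_b$ and $y'$ of Sec.~\ref{sec:red} and integrate over $X$. Each term becomes
\be
\frac{\Gamma(\omega)}{\prod_i\Gamma(\lambda_i)}\int_{[0,1]^{E-1}}\prod_jdy_j\,y_j^{s_j-1}\;\Phi(y')\,\chi(y')^{-\omega}.
\label{eq:sector}
\ee
Up to added integers, $\omega=\sum_i\lambda_i$, while $s_j=\sum_{i\le j}\lambda_i$ for $j<b$ and $s_j=-\sum_{i>j}\lambda_i$ for $j\ge b$.

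Multiplying the $y_j$ integral by $e^{2\pi is_j}-1$ turns it into a loop integral, which runs from $1$ to $\eta$, around $|y_j|=\eta$, and back to $1$. On these loops $\log y_j$, $\log\chi$ and $\Phi$ are bounded. Hence the integral in Eq.~\eqref{eq:sector}, multiplied by $\prod_j\sin\pi s_j$, is entire and of exponential type in $(u,\epsilon)$.

For the prefactor we use
\be
\sin\pi\omega\;\frac{\Gamma(\omega)}{\prod_i\Gamma(\lambda_i)}=\frac\pi{\Gamma(1-\omega)\prod_i\Gamma(\lambda_i)} .
\label{eq:pref}
\ee
In Hankel's formula $1/\Gamma(s)=(2\pi i)^{-1}\int dt\,e^tt^{-s}$, take the circular part of the contour to have radius $\Lambda\ge\max(1,|s|)$. On the straight parts, use $\int_\Lambda^\infty dt\,e^{-t}(t/\Lambda)^\Lambda\le\Gamma(\Lambda+1)/\Lambda^\Lambda\le1$. This gives
\be
|1/\Gamma(s)|\le e^{c\Lambda}\,\Lambda^{-\re s},
\label{eq:hankel}
\ee
with an absolute constant $c$. Applying this with a common $\Lambda$ shows that a product of reciprocal gamma functions has exponential type whenever its arguments are affine and have a constant sum. This is the case in Eq.~\eqref{eq:pref}.

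The Feynman integral is therefore a finite sum of entire functions of exponential type, divided by products of factors $\sin\pi(u_T+n\epsilon)$. Here $n\ge1$, and $T$ may be empty. Each Laurent coefficient in $\epsilon$ is a polynomial in $\cos\pi u_T$ and $1/\sin\pi u_T$, with $T$ nonempty, and in $\epsilon$ derivatives of the numerators at $\epsilon=0$. These derivatives have exponential type by Cauchy's estimate. The coefficient is thus admissible.\hfill$\square$

\end{document}
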